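# Isogeometric mortar method for Kirchhoff–Love shells on trimmed multi-patch surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce and analyze an isogeometric mortar method for the linear Kirchhoff–Love shell problem on general multi-patch surfaces. The patches may be trimmed, carry unrelated knot vectors, and meet in any number and at any angle. The method needs neither a compatibility condition between the meshes nor a threshold on a parameter. We prove convergence for every square integrable load, and optimal a priori error estimates with constants independent of the knots, the cuts, the angles and the thickness. We also show that a geometry error of size $\delta$, which may open gaps and kinks between the patches, adds only $O(\delta|\log h|^{1/2})$ to the error.

## 1. Introduction

Isogeometric Analysis (IgA), proposed in Ref. [19], discretizes partial differential equations with the splines that describe the geometry in Computer-Aided Design (CAD). Thin shells are among its most natural applications. A CAD model is a collection of surfaces, and splines have the $C^1$-continuity that the Kirchhoff–Love model requires, see Ref. [21].

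This continuity is available only inside a patch. A real model consists of many patches, usually trimmed and meshed independently. They meet at folds and stiffeners, and where the surface is meant to be smooth they join only up to a tolerance. Strong $C^1$ coupling requires matching meshes and special parametrizations, cf. Refs. [11, 14, 18]. On general models the displacement and the rotation are therefore coupled weakly, for instance by penalty terms [5], projected penalties [12] or Nitsche's method [16]. To our knowledge, the evidence for the convergence of such methods on general multi-patch shells is numerical.

Proofs exist in simpler situations. Isogeometric mortar methods for second order problems are analyzed in Ref. [7]. Benvenuti, Loli, Sangalli and Takacs [2] prove the optimal rate $h^{p-1}$ for a mortar discretization of the biharmonic equation. Their theory covers planar, untrimmed, $C^0$-conforming patches, degrees $p\le14$ and solutions in $H^{\max(4,p+1)}$. They leave open the extension to multi-patch surfaces, and single out surfaces that are only weakly smooth across the interfaces. The biharmonic equation on trimmed domains is treated in Ref. [22], and second order problems on CAD surfaces with gaps in Ref. [20]. For shells, Ref. [3] analyzes weak boundary conditions on a smooth surface, and Ref. [4] studies finite elements for the junction of two shells.

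Shells present a difficulty that has no planar counterpart. The energy controls the normal displacement in $H^2$, but the tangential displacement only in $H^1$. At a kink, the normal of one patch is partly tangential to its neighbor, so the space of admissible traces changes when the angle passes through zero. On a weakly smooth surface the angle is small and may change sign. It is then not even evident that piecewise smooth displacements are dense in the energy space.

In this paper we give a convergence theory for arbitrary angles, trimmed patches, non-matching meshes and all degrees $p\ge2$. Let $t$ be the thickness, $\|\cdot\|_E$ the energy norm and $u_n$ the normal displacement. There are three main results.

1. For $0<\sigma\le p-1$ and $\sigma\le r\le\sigma+1$,
$$\|u-u_h\|_E\le C(h^r+th^\sigma)\big(\|u\|_{H^{1+r}}+\|u_n\|_{H^{2+\sigma}}\big)+C\operatorname{osc}_h(f),$$
with patchwise norms and a load oscillation term. The constant is independent of the knots, the cuts, the angles and $t$ (Theorem 6.3).
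2. Piecewise smooth displacements are dense in the energy space. Consequently, the method converges without any regularity assumption (Theorems 7.1 and 7.2).
3. Suppose the solution is patchwise smooth and the computation uses a model, not necessarily watertight, whose patches are within $\delta$ of the true ones in $C^3$. Then the error is $O(h^{p-1}+\delta|\log h|^{1/2})$ (Theorem 8.1).

The method combines known devices. It has independent unknowns on the interfaces, as in the three-field method of Ref. [6] and in Ref. [20], and the displacement is continuous at the vertices, as in Ref. [12]. That coarse multipliers are stable goes back to Babuška [1]. That a penalty on the multiplier can replace the coarse space is due to Burman and Hansbo [8, 9]. Our use of local liftings at low regularity is inspired by Ref. [17]. The additional ingredient is that local smoothing of the *Cartesian* components of a trace is stable in the anisotropic norms of all adjacent patches at once. Hence no estimate ever compares the normals of two patches.

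Section 2 describes the shell problem and Section 3 its discretization. Sections 4 and 5 contain the approximation results, and Section 6 the error estimate. Convergence without regularity is proved in Section 7, and inexact geometries are treated in Section 8. Section 9 gives conclusions.

## 2. Model problem

### 2.1. Multi-patch segmentation

**Assumption 2.1.** The shell consists of finitely many patches, with the following properties.

(i) Patch $k$ is given by a bounded connected Lipschitz domain $\omega_k\subset\mathbb R^2$ and a smooth immersion $F_k$ of a neighborhood of $\overline\omega_k$ into $\mathbb R^3$.

(ii) The boundary $\partial\omega_k$ consists of finitely many arcs $e$, the *sides*, with smooth, regular, injective parametrizations $c_e:[0,1]\to\partial\omega_k$. Sides meet only at their endpoints, the *corners*.

(iii) The set of all sides is partitioned into classes $\ell$, the *edges*. Some edges are *clamped*, and every patch is connected to a clamped edge by a chain of patches sharing edges.

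For a trimmed patch, $\omega_k$ is the active part of the parameter rectangle. An edge with one side is a boundary curve, one with two sides is an interface, and one with more sides is a junction such as a stiffener. Corners of angle $\pi$ are allowed, which covers hanging nodes. A piecewise smooth geometry map is covered by splitting its patch, provided that the pieces satisfy (i) and (ii).

The model is *watertight* if $F_k\circ c_e$ is the same curve for all $e\in\ell$. We do not assume this. We identify the corners $c_e(s)$ and $c_{e'}(s)$ for $e,e'\in\ell$ and $s\in\{0,1\}$, and call the resulting classes *vertices*. A vertex is clamped if a clamped edge ends there.

Let $n$ be a unit normal field on each patch. Along a side $e$, let $\tau_e$ be the unit tangent of $F_k\circ c_e$, let $\nu_e$ be the inward unit conormal, and set $n_e=\tau_e\times\nu_e$. We extend $\tau_e,\nu_e$ to smooth orthonormal tangent fields near the side, so that $n_e=\pm n$. Let $m_e(s)\in\mathbb R^2$ satisfy $(\nabla F_k)m_e=\nu_e$, and set $\partial_\nu=m_e\cdot\nabla$.

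### 2.2. The Kirchhoff–Love shell

A displacement $v$ is an $\mathbb R^3$-valued function on the disjoint union of the $\omega_k$, and $v_n=n\cdot v$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for $L^2$ products and norms, and $\|\cdot\|_j$ for the patchwise $H^j$-norm. The membrane and bending strains are
$$\gamma_{ij}(v)=\tfrac12(\partial_iF_k\cdot\partial_jv+\partial_jF_k\cdot\partial_iv),\qquad \rho_{ij}(v)=n\cdot\Big(\partial_{ij}v-\sum_l\Gamma^l_{ij}\partial_lv\Big),$$
where $\Gamma^l_{ij}$ are the Christoffel symbols. Since $\rho(v)$ equals $\nabla^2v_n$ plus terms of order at most one in $v$, both strains are defined on
$$X=\{v:\ \|v\|_X:=\|v\|_1+\|v_n\|_2<\infty\}.$$
So is the rotation about a side,
$$\phi_e(v)=n_e\cdot\partial_\nu v=\partial_\nu(n_e\cdot v)-\partial_\nu n_e\cdot v .$$

A *triple* $\mathbf v=(v,\bar v,\bar\phi)$ consists of $v\in X$ and functions $\bar v_\ell\in L^2(0,1)^3$, $\bar\phi_\ell\in L^2(0,1)$ that vanish on the clamped edges. The energy space $V$ consists of those $v\in X$ that extend to a triple with
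$$v\circ c_e=\bar v_\ell,\qquad\phi_e(v)=\bar\phi_\ell\qquad\text{for all }\ell\text{ and }e\in\ell. \tag{2.1}$$
These are the usual conditions of a rigid junction, see Refs. [4, 12]. We identify $v\in V$ with its triple.

Let $0<t\le1$, and let $\mathbb A,\mathbb B$ be patchwise smooth, symmetric, positive definite tensors, which include the area element. Set
$$a(u,v)=(\mathbb A\gamma(u),\gamma(v))+t^2(\mathbb B\rho(u),\rho(v)),\qquad\|v\|_E=a(v,v)^{1/2}.$$
Given $f\in L^2$, the model problem reads: *Find $u\in V$ such that*
$$a(u,v)=(f,v)\qquad\forall v\in V. \tag{2.2}$$
On a planar domain, the equation for $u_n$ includes the biharmonic problem of Ref. [2].

We write $\lesssim$ for inequalities up to a constant, and $\simeq$ for two-sided ones. The constants depend only on the spline degree, the Sobolev indices, the incidence of patches and edges, and the data of each patch separately. These data are $\omega_k$, the $c_e$, and nondegeneracy bounds and bounds on finitely many derivatives for $F_k$, $\mathbb A$, $\mathbb B$ and the NURBS weight, if there is one. They do not change when a patch is moved rigidly, so no constant depends on the angles between the patches.

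**Lemma 2.2.** Every triple satisfies
$$\|v\|_X+\sum_\ell\big(\|\bar v_\ell\|+\|\bar\phi_\ell\|\big)\lesssim\|\gamma(v)\|+\|\rho(v)\|+\sum_\ell\sum_{e\in\ell}\big(\|v\circ c_e-\bar v_\ell\|+\|\phi_e(v)-\bar\phi_\ell\|\big).$$
In particular, (2.2) has a unique solution.

*Proof.* We use two results from Ref. [10], Section 2.6, which hold for $C^3$ immersions. On one patch, $\|v\|_X\lesssim\|\gamma(v)\|+\|\rho(v)\|+\|v\|+\|v_n\|_1$. Moreover, $\gamma(v)=\rho(v)=0$ implies $v=\alpha+\Omega\times F_k$ with constant vectors $\alpha,\Omega$.

If such a field vanishes on a side $e$, then $\Omega\times\tau_e=0$. If also $\phi_e(v)=\Omega\cdot\tau_e=0$, then $v=0$. A compactness argument therefore gives, on the patch,
$$\|v\|_X\lesssim\|\gamma(v)\|+\|\rho(v)\|+\|v\circ c_e\|+\|\phi_e(v)\|.$$
In terms of tangential and normal components, these operators depend continuously on $F_k\in C^3$, so the constant is uniform under the stated bounds. The claim follows from the trace theorem, by induction along the chains of Assumption 2.1(iii). ∎

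We also record Green's formula. For symmetric matrix fields $N\in H^1$, $M\in H^2$ and smooth $y$,
$$
\begin{aligned}
(N,\gamma(y))+t^2(M,\rho(y))=(f^*,y)+\sum_e\Big[&\int_0^1\big(g_e\cdot y\circ c_e+t^2\psi_e\,\phi_e(y)\big)ds\\&+g_e^0\cdot y(c_e(0))+g^1_e\cdot y(c_e(1))\Big].
\end{aligned}\tag{2.3}
$$
Indeed, after integration by parts, derivatives of $y$ appear on the boundary only in the form $n\cdot\partial_jy$. This is a combination of $\phi_e(y)$ and $n\cdot(y\circ c_e)'$, and the latter is integrated by parts along the side.

Here $f^*$ is linear in the derivatives of $N$ up to order one and of $t^2M$ up to order two. The force $g_e$ is linear in the traces of $N$, $t^2M$ and $t^2\nabla M$. The function $\psi_e$ is linear in the trace of $M$, and $g_e^0,g_e^1$ are linear in the corner values of $t^2M$. The coefficients depend smoothly on the derivatives of $F_k$ up to order three. By density, (2.3) holds for all $y\in X$ that are constant near each corner.

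## 3. Preliminaries

### 3.1. B-splines

Fix $p\ge2$. Let $1/h$ be an integer and $h\le h_0$, where $h_0>0$ depends on the same quantities as the constants.

Let $S_k$ be the restriction to $\omega_k$ of a space of $C^1$ tensor-product splines of degree $p$ on a rectangle containing $\omega_k$. The splines may be divided by a fixed smooth positive weight. We only require that all knot spans have length at most $h$. Let $S$ be the space of $C^{p-1}$ splines of degree $p$ on the uniform mesh of size $h$ in $[0,1]$.

**Lemma 3.1.** There are linear operators $\Pi_k$, acting on continuous functions near $\overline\omega_k$ with $(\Pi_kg)|_{\omega_k}\in S_k$, and $\bar\Pi:C[0,1]\to S$, such that each of them satisfies
$$|\nabla^j\Pi g(x)|\lesssim h^{-j}\|g\|_{L^\infty(B(x,Ch))}, \tag{3.1}$$
$$|\nabla^j(g-\Pi g)(x)|\lesssim h^{i-j}\|g\|_{C^i(B(x,Ch))} \tag{3.2}$$
for $0\le j\le2\le i\le p+1$. Moreover, $\bar\Pi$ interpolates at $0$ and $1$.

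*Proof.* From each knot vector select simple knots with spacings in $[h,2h]$, and continue them outside the rectangle. The splines on this quasi-uniform mesh restrict to a subspace of the given spline space. Take a local quasi-interpolant that is built from point values and reproduces polynomials of degree $p$, see Ref. [23]. It satisfies (3.1), and (3.2) follows by Taylor expansion. For a weight $W$, use $W^{-1}\Pi(Wg)$. For $\bar\Pi$, use an open knot vector and take $g(0)$ and $g(1)$ as the first and last coefficients. ∎

We also use the Bramble–Hilbert lemma in the following form, see Ref. [13]. Let $B$ be a disc of radius $\simeq h$, let $g\in H^\mu(B)$ with $\mu>0$, and let $\pi$ be the averaged Taylor polynomial of $g$ of the largest degree below $\mu$. Then
$$h^{j-2/q}\|\nabla^j(g-\pi)\|_{L^q(B)}\lesssim h^{\mu-1}\|g\|_{H^\mu(B)},\qquad\|\pi\|_{C^i(B)}\lesssim h^{-1}\|g\|_{H^\mu(B)}, \tag{3.3}$$
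whenever $H^\mu\subset W^{j,q}$, and for every $i$. Fractional norms are Slobodeckij norms, so their squares can be summed over discs with bounded overlap.

### 3.2. Mortar formulation

Let $X_h$ be the space of triples with $v|_{\omega_k}\in S_k^3$, $\bar v_\ell\in S^3$, $\bar\phi_\ell\in S$ and
$$v(c_e(s))=\bar v_\ell(s)\qquad\text{for } e\in\ell,\ s\in\{0,1\}.$$
Thus the displacement has one value at each vertex. The multiplier space is $\Lambda_h=\prod_eS^4$.

Set $t_h=t+h$. The *jump* of a triple on a side $e\in\ell$ is
$$D_e\mathbf v=\Big(\tau_e\cdot y,\ \ \nu_e\cdot y,\ \ \frac{t_h}h\,n_e\cdot y,\ \ t_h\big(\phi_e(v)-\bar\phi_\ell\big)\Big),\qquad y=v\circ c_e-\bar v_\ell. \tag{3.4}$$
For $z\in X$, we write $D_ez$ for the jump of $(z,0,0)$. Functions $D=(D_1,\dots,D_4)$ on $I\subset[0,1]$ are measured by
$$\|D\|_{h,I}^2=h^{-1}\|D\|^2_{L^2(I)}+h\|D'\|^2_{L^2(I)}+h^3\|D_3''\|^2_{L^2(I)},$$
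and we omit $I$ when $I=[0,1]$. Define symmetric forms $P$, $Q$ and a bilinear form $b$ by
$$P(\mathbf v,\mathbf v)=\sum_e\|D_e\mathbf v\|_h^2,\qquad Q(\mu,\mu)=h^{2p+1}\sum_e\|\mu_e^{(p)}\|^2,\qquad b(\mathbf v,\mu)=\sum_e\int_0^1D_e\mathbf v\cdot\mu_e\,ds.$$
The discrete problem reads: *Find $(\mathbf u_h,\lambda_h)\in X_h\times\Lambda_h$ such that*
$$
\begin{cases}
a(u_h,v)+P(\mathbf u_h,\mathbf v)+b(\mathbf v,\lambda_h)=(f,v)&\forall\mathbf v\in X_h,\\
b(\mathbf u_h,\mu)-Q(\lambda_h,\mu)=0&\forall\mu\in\Lambda_h.
\end{cases}\tag{3.5}
$$
The coupling terms contain no stress resultants and no third derivatives of the displacement. Multiplying $P$ and $Q$ by arbitrary fixed positive numbers changes only the constants below.

The role of the mortar kernel is played by
$$V_h=\{\mathbf v\in X_h:\ b(\mathbf v,\mu)=0\ \ \forall\mu\in\ker Q\}.$$
For $\mathbf v\in V_h$ there is $\lambda_{\mathbf v}\in\Lambda_h$ with $b(\mathbf v,\cdot)=Q(\lambda_{\mathbf v},\cdot)$. We set
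$$\langle\mathbf u,\mathbf v\rangle_h=P(\mathbf u,\mathbf v)+Q(\lambda_{\mathbf u},\lambda_{\mathbf v}),\qquad|\mathbf v|_h^2=\langle\mathbf v,\mathbf v\rangle_h,\qquad|||\mathbf v|||^2=\|v\|_E^2+|\mathbf v|_h^2.$$
Note that $Q(\lambda_{\mathbf v},\lambda_{\mathbf v})^{1/2}$ is the smallest constant $J$ such that $|b(\mathbf v,\mu)|\le J\,Q(\mu,\mu)^{1/2}$ on $\Lambda_h$. By Lemma 2.2, every triple satisfies
$$t\|v\|_X+t\sum_\ell\big(\|\bar v_\ell\|+\|\bar\phi_\ell\|\big)\lesssim\|v\|_E+\sum_e\|D_e\mathbf v\|. \tag{3.6}$$

**Lemma 3.2.** Problem (3.5) has a solution. Its component $\mathbf u_h$ is unique, belongs to $V_h$, and satisfies
$$a(u_h,v)+\langle\mathbf u_h,\mathbf v\rangle_h=(f,v)\qquad\forall\mathbf v\in V_h. \tag{3.7}$$

*Proof.* By (3.6), $a+P$ is positive definite on $X_h$. Hence every element of the kernel of the symmetric system (3.5) has the form $(0,\mu)$, and the right-hand side is orthogonal to it. This gives existence, and uniqueness of $\mathbf u_h$. The second equation says that $\mathbf u_h\in V_h$ and that we may take $\lambda_{\mathbf u_h}=\lambda_h$. The first equation then gives (3.7). ∎

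### 3.3. Liftings and cut-off functions

Let $d(s)=\min(s,1-s)$ and $\Phi_e(s,\xi)=c_e(s)+\xi m_e(s)$. The corners have angles in $(0,2\pi)$, so there is $\kappa>0$ with the following properties. The map $\Phi_e$ is a diffeomorphism on $[0,1]\times[-\kappa,\kappa]$. The sets $U_e=\Phi_e(\{|\xi|<\kappa d(s)\})$ of one patch are pairwise disjoint. Finally, $U_e\cap\omega_k$ corresponds to $\xi>0$.

An interval $I\subset(0,1)$ is *inner* if its distance from $\{0,1\}$ is at least $|I|/4$. We then set $U_{e,I}=\Phi_e(I^*\times[0,\kappa|I|/8))\subset U_e$, where $I^*$ is the concentric open interval of length $\frac54|I|$.

The trace theorem (see Ref. [15]), a cut-off and a scaling give linear liftings $Z_1(g_0)$ and $Z_2(g_0,g_1)$ of data supported in $\overline I$. They have compact support in $U_{e,I}$ and trace $g_0$, and $\partial_\nu Z_2=g_1$. They are bounded from $H^{1/2}$ to $H^1$ and from $H^{3/2}\times H^{1/2}$ to $H^2$, respectively. They map smooth data to smooth functions and satisfy
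$$\|Z_1\|_1\lesssim|I|^{1/2}\|g_0'\|,\qquad\|Z_2\|_j\lesssim|I|^{1/2}\big(\|g_0^{(j)}\|+\|g_1^{(j-1)}\|\big),\quad j=2,3. \tag{3.8}$$
After subtracting interior bubbles on the reference rectangle, we may assume that they are orthogonal, with respect to $ds\,d\xi$, to the polynomials of degree $p$ in $(s,\xi)$.

Given a vector function $y$ and a scalar function $\psi$ supported in $\overline I$, the field
$$z=Z_1(\tau_e\cdot y)\,\tau_e+Z_1(\nu_e\cdot y)\,\nu_e+Z_2(n_e\cdot y,\ \psi+\partial_\nu n_e\cdot y)\,n_e \tag{3.9}$$
satisfies $z\circ c_e=y$ and $\phi_e(z)=\psi$, and it vanishes near all other sides.

**Lemma 3.3.** Let $I$ be inner with $|I|\le2h$, and let $D\in H_0^1(I)^4$ with $D_3\in H_0^2(I)$. Set $\langle D\rangle_I=|I|^{1/2}(\|D'\|+h\|D_3''\|)$. The field (3.9) with $D_ez=D$ satisfies
$$|I|^{-1}\|z\|+\|z\|_1+t_h\|z_n\|_2\lesssim\langle D\rangle_I,$$
and $|(g,z)|\lesssim h^{p+1}\|g\|_{H^{p+1}(U_{e,I})}\|z\|$ for every $g\in H^{p+1}$.

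*Proof.* The data are $y=D_1\tau_e+D_2\nu_e+(h/t_h)D_3n_e$ and $\psi=D_4/t_h$. The first bound follows from (3.8), Friedrichs' inequality $\|Z\|_{j-1}\lesssim|I|\,\|Z\|_j$, and $|I|\lesssim t_h\le2$. The second follows from the orthogonality and the Bramble–Hilbert lemma in the variables $(s,\xi)$. ∎

Fix a smooth function $\eta$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$, and set $\eta_\varepsilon(s)=\eta(d(s)/\varepsilon)$. If $\varepsilon\le\frac14$ is a power of $2$, then
$$\eta_\varepsilon=\eta_{1/4}+\sum_{\varepsilon<l\le1/4}(\eta_{l/2}-\eta_l), \tag{3.10}$$
where $l$ runs over powers of $2$. Splitting each difference into its left and right part, we write $\eta_\varepsilon$ as a sum of *dyadic bumps*. A bump $\zeta$ of scale $l$ is supported in an inner interval of length $\simeq l$ on which $d\simeq l$, and $|\zeta^{(j)}|\lesssim l^{-j}$.

Finally, each patch has a regularized distance $d_k$ to its corners. It is smooth away from the corners, comparable to the distance from them, and satisfies $|\nabla^jd_k|\lesssim d_k^{1-j}$. Near the corners it also satisfies
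$$d_k\circ c_e=d,\qquad\partial_\nu d_k=0 .$$
To construct it, take the function $d(s)$ in $U_e$ and blend it with the Euclidean distance by a cut-off in $\xi/d(s)$. Near a corner, multiplying $v$ by a function of $d_k$ then multiplies both $v\circ c_e$ and $\phi_e(v)$ by the same function of $d$.

## 4. Approximation properties of $X_h$

We measure regularity by $\|u\|_{r,\sigma}=\|u\|_{1+r}+\|u_n\|_{2+\sigma}$, where
$$0<\sigma\le p-1,\qquad\sigma\le r\le\sigma+1. \tag{4.1}$$
We call $u$ *regular* if this norm is finite for some such pair. Then $u$ and $\phi_e(u)$ are continuous. On each patch we fix a smooth orthonormal frame $\tau_1,\tau_2,n$, and extend $u$ beyond $\omega_k$ by applying Stein's extension operator to its components in this frame.

Cover each $\overline\omega_k$ by discs $B$ of radius $h$ with $h/2$-separated centers $x_B\in\overline\omega_k$. Let $B^*$ be the concentric disc of radius $Ch$, with $C$ large enough to accommodate the neighborhoods in Lemma 3.1. With all norms taken on $B^*$, set
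$$[y]_B=\|y\|_{L^\infty}+\|\nabla y\|_{L^2}+t_h\big(h^{-1}\|y_n\|_{L^\infty}+\|\nabla y_n\|_{L^\infty}+\|\nabla^2y_n\|_{L^2}\big),$$
$$E_B(u)=\inf_{u_B\in C^{p+1}}\big([u-u_B]_B+t_hh^p\|u_B\|_{C^{p+1}}\big),\qquad\mathcal A_h(u)^2=\sum_BE_B(u)^2.$$
The functional $\mathcal A_h$ is a seminorm.

**Proposition 4.1.** Under (4.1), $\mathcal A_h(u)\lesssim(h^r+th^\sigma)\|u\|_{r,\sigma}$.

*Proof.* Take $u_B=\pi_1\tau_1+\pi_2\tau_2+\pi_3n$, where the $\pi_i$ are the polynomials of (3.3) for the components of $u$ on $B^*$. We use $\mu=1+r$ for $i=1,2$ and $\mu=2+\sigma$ for $i=3$. Summation over $B$ gives
$$\mathcal A_h(u)\lesssim(h^r+t_hh^\sigma+t_hh^{p-1})\|u\|_{r,\sigma}.$$
By (4.1), $t_hh^{p-1}\le t_hh^\sigma\le th^\sigma+h^r$. ∎

The next result allows a mismatch in the rotations, which is needed only in Section 8.

**Proposition 4.2.** Let $(u,\bar u,\bar\varphi)$ be a triple such that $u$ is regular, $\bar\varphi$ is continuous, and $u\circ c_e=\bar u_\ell$ for all $e\in\ell$. Set
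$$\mathcal M^2=\sum_\ell\sum_{e\in\ell}\sum_{i=1}^{1/h}\|\phi_e(u)-\bar\varphi_\ell\|^2_{L^\infty((i-1)h,ih)}.$$
Then there is $\mathbf w\in X_h$ with $\|u-w\|_E+P(\mathbf w,\mathbf w)^{1/2}\lesssim\mathcal A_h(u)+\mathcal M$.

*Proof.* **Freezing the normal.** For each disc $B$, define a norm on $\mathbb R^3$ by
$$|\alpha|_B=|\alpha|+\frac{t_h}h\,|n(x_B)\cdot\alpha|.$$
Since $t_h\le2$, replacing $x_B$ by any point at distance $O(h)$ gives a uniformly equivalent norm.

We apply the operators of Lemma 3.1 to Cartesian components. The result does not depend on the orthonormal basis, and we may choose a basis containing $n(x_B)$. Hence (3.1) and (3.2) hold for vector fields with $|\cdot|_B$ in place of the absolute value.

Set $\{y\}_B=\sum_{j\le2}h^j\sup_B|\nabla^jy|_B$ and $\Sigma=c_e^{-1}(B)$, which has diameter $O(h)$. Then
$$
\begin{aligned}
\|y\|_{H^1(B)}+t\|y_n\|_{H^2(B)}&\lesssim\{y\}_B,\\
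\|D_e(y,\bar y,\bar\psi)\|_{h,\Sigma}&\lesssim\{y\}_B+\sum_{j\le2}h^j\sup_\Sigma|\bar y^{(j)}|_B+t_h\sum_{j\le1}h^j\sup_\Sigma|\bar\psi^{(j)}|.
\end{aligned}\tag{4.2}
$$
Both bounds follow from the product rule. A derivative that falls on the normal instead of the field gains a factor $h$, which compensates the weight $t_h/h$.

**The approximant.** Let $\mathbf w=(\Pi_ku,\bar\Pi\bar u,\bar\Pi\bar\varphi)$, and let $u_B$ attain $E_B=E_B(u)$ up to a factor $2$. Write
$$\Pi_ku-u_B=\Pi_k(u-u_B)+(\Pi_ku_B-u_B).$$
By (3.1) and (3.2),
$$\{\Pi_ku-u_B\}_B\lesssim\sup_{B^*}|u-u_B|_B+t_hh^p\|u_B\|_{C^{p+1}}\lesssim E_B.$$
Since $\bar u_\ell=u\circ c_e$, the same splitting gives
$$\sum_{j\le2}h^j\sup_\Sigma\big|(\bar\Pi\bar u_\ell-u_B\circ c_e)^{(j)}\big|_B\lesssim E_B.$$
This holds for every side $e\in\ell$, although $\bar\Pi\bar u_\ell$ does not depend on $e$.

For the rotation, we have $t_h|\phi_e(u-u_B)|\lesssim E_B$ and $\|\phi_e(u_B)\|_{C^p}\lesssim\|u_B\|_{C^{p+1}}$. Using (3.2) with $i=p$, we obtain
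$$t_h\sum_{j\le1}h^j\sup_\Sigma\big|(\bar\Pi\bar\varphi_\ell-\phi_e(u_B))^{(j)}\big|\lesssim E_B+\sup_{c_e^{-1}(B^*)}|\phi_e(u)-\bar\varphi_\ell|.$$
The field $u_B$ together with its own traces has zero jump on $\Sigma$. Subtracting it from $\mathbf w$, applying (4.2) and summing over $B$ gives the claimed estimate.

**The corners.** The function $\bar\Pi\bar u_\ell$ interpolates $\bar u_\ell$ at its endpoints. So it remains to achieve $w(x_0)=u(x_0)$ at each corner $x_0$. For a disc $B\ni x_0$, the vector $\alpha=(u-\Pi_ku)(x_0)$ satisfies $|\alpha|_B\lesssim E_B$. Let $\beta$ be a smooth bump of width $\simeq h$ that equals $1$ on $B^*$. By (3.2), $\Pi_k\beta(x_0)=1+O(h^{p+1})$. We add $\alpha\,\Pi_k\beta/\Pi_k\beta(x_0)$ to $w$. By (3.1) and (4.2), this contributes $O(E_B)$, and now $\mathbf w\in X_h$. ∎

## 5. Approximation properties of $V_h$

The following lemma is a local inf-sup condition on a coarse partition. This partition appears only in the analysis.

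**Lemma 5.1.** There is a uniform partition of $[0,1]$ of size $H\simeq h$ with the following property. For each side $e$, each cell $T$ and each $D\in L^2(T)^4$, there is $z\in S_k^3$, supported in the part of $U_e$ where $s\in T$, such that $D_ez-D$ is orthogonal to $\mathbb P_{p-1}^4$ on $T$ and
$$\|z\|_E+\|D_ez\|_h\lesssim h^{-1/2}\|D\|_{L^2(T)}.$$

*Proof.* Let $Kh\le H\le2Kh$, where $K$ is fixed below. Until then, the constants do not depend on $K$. Let $D_e^H$ be the jump (3.4) with $H$ and $t_H=t+H$ in place of $h$ and $t_h$. Let $|\alpha|_T=|\alpha|+(t_H/H)|n_e(s_T)\cdot\alpha|$, where $s_T$ is the midpoint of $T$. Denote the $L^2(T)$-projection onto $\mathbb P^4_{p-1}$ by $\mathcal P$.

Let $\beta\ge0$ be a scaled smooth bump supported in the middle third of $T$. Let $\chi$ be a smooth bump supported in $[-\kappa/6,\kappa/6]$ and equal to $1$ near $0$. For $\pi\in\mathbb P_{p-1}^4$, there is a unique $\hat\pi\in\mathbb P_{p-1}^4$ with $\mathcal P(\beta\hat\pi)=\pi$, and $\|\hat\pi\|_{L^\infty(T)}\lesssim\|\pi\|_{L^\infty(T)}$. In the coordinates $(s,\xi)$, define
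$$z_\pi=\beta(s)\chi(\xi/H)\Big(\hat\pi_1\tau_e+\hat\pi_2\nu_e+\frac{H\hat\pi_3+\xi\hat\pi_4}{t_H}\,n_e\Big),$$
where the frame is evaluated at $c_e(s)$. Then $D_e^Hz_\pi=\beta\hat\pi$.

On $T$, the products $n_e(s_T)\cdot\tau_e$ and $n_e(s_T)\cdot\nu_e$ are $O(H)$ and have bounded derivatives. Therefore $H^j|\nabla^jz_\pi|_T\lesssim\|\pi\|_{L^\infty(T)}$ for $j\le p+1$. As in Section 4, (3.2) gives
$$H^j|\nabla^j(z_\pi-\Pi_kz_\pi)|_T\lesssim K^{j-p-1}\|\pi\|_{L^\infty(T)},\qquad j\le2.$$
The cases $j=0,1$ yield
$$\|\mathcal PD_e^H\Pi_kz_\pi-\pi\|_{L^\infty(T)}\lesssim K^{-p}\|\pi\|_{L^\infty(T)}.$$
We fix $K$ so large that the map $\pi\mapsto\mathcal PD_e^H\Pi_kz_\pi$ is within $\frac12$ of the identity. We also take it so large that enlarging the support of $z_\pi$ by $Ch$ keeps it in the required set.

Now $H\simeq h$, and $D_e^H$ differs from $D_e$ by constant factors $\simeq1$ in each component. Hence there is $\pi$ such that $z=\Pi_kz_\pi$ satisfies $\mathcal PD_ez=\mathcal PD$, with $\|\pi\|_{L^\infty(T)}\lesssim h^{-1/2}\|D\|_{L^2(T)}$. The estimate follows from (4.2). ∎

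**Proposition 5.2.** Under the assumptions of Proposition 4.2, there is $\mathbf w\in V_h$ with
$$\|u-w\|_E+|\mathbf w|_h\lesssim\mathcal A_h(u)+\mathcal M.$$

*Proof.* Take $\mathbf w$ from Proposition 4.2. For every $e$ and $T$, subtract from $w$ the field of Lemma 5.1 with $D=D_e\mathbf w$. These fields have disjoint supports and vanish at the corners. So the corrected triple, again called $\mathbf w$, lies in $X_h$ and satisfies the estimate of Proposition 4.2.

Its jumps are orthogonal to $\mathbb P_{p-1}^4$ on every cell. Thus, for $\mu\in\Lambda_h$,
$$|b(\mathbf w,\mu)|\lesssim\sum_e\|D_e\mathbf w\|\,H^p\|\mu_e^{(p)}\|\lesssim P(\mathbf w,\mathbf w)^{1/2}Q(\mu,\mu)^{1/2}.$$
Hence $\mathbf w\in V_h$ and $|\mathbf w|_h^2\lesssim P(\mathbf w,\mathbf w)$. ∎

## 6. Error analysis for the model problem

We begin with a version of Strang's lemma.

**Lemma 6.1.** For every $u\in X$,
$$\|u-u_h\|_E+|\mathbf u_h|_h\lesssim\inf_{\mathbf w\in V_h}\big(\|u-w\|_E+|\mathbf w|_h\big)+\sup_{\mathbf v\in V_h}\frac{|a(u,v)-(f,v)|}{|||\mathbf v|||}.$$

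*Proof.* For $\mathbf v=\mathbf u_h-\mathbf w$, equation (3.7) gives
$$|||\mathbf v|||^2=(f,v)-a(u,v)+a(u-w,v)-\langle\mathbf w,\mathbf v\rangle_h.$$
The Cauchy–Schwarz and triangle inequalities conclude the proof. ∎

The stresses of a folded shell may be too rough to have traces, so we cannot apply Green's formula to them. We apply it to local polynomial approximations instead. Define
$$\operatorname{osc}_h(f)=\inf_{g\in H^{p+1}}\big(h\|f-g\|+h^{p+2}\|g\|_{p+1}\big).$$
By interpolation, $\operatorname{osc}_h(f)\lesssim h^{1+j}\|f\|_j$ for $0\le j\le p+1$. For later use we also admit *skeleton loads*
$$G(\mathbf v)=\sum_\ell\Big[\int_0^1\big(g_\ell\cdot\bar v_\ell+\psi_\ell\bar\phi_\ell\big)ds+g_\ell^0\cdot\bar v_\ell(0)+g_\ell^1\cdot\bar v_\ell(1)\Big],$$
with $g_\ell,\psi_\ell\in L^2$ and $g^0_\ell,g^1_\ell\in\mathbb R^3$.

**Lemma 6.2.** Let $N\in H^r$ and $M\in H^\sigma$ be symmetric matrix fields, with $0<r,\sigma\le p$. Let $f\in L^2$, let $G$ be a skeleton load, and set
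$$R(\mathbf v)=(N,\gamma(v))+t^2(M,\rho(v))-(f,v)-G(\mathbf v).$$
Assume that $R$ vanishes on all elements of $V$ that are constant near each corner. Then
$$|R(\mathbf v)|\lesssim\big(h^r\|N\|_r+th^\sigma\|M\|_\sigma+\operatorname{osc}_h(f)\big)\,|\mathbf v|_h\qquad\forall\mathbf v\in V_h.$$

*Proof.* Extend $N$ and $M$ beyond each patch, and fix $g\in H^{p+1}$. Let $I_i=(ih,(i+2)h)$ for $0\le i\le1/h-2$. Let $\chi_i$ be a smooth partition of unity on $[0,1]$ with $\operatorname{supp}\chi_i\subset\overline I_i$ and $|\chi_i^{(j)}|\lesssim h^{-j}$.

For a side $e$, let $B_i$ be a disc of radius $\simeq h$ that contains $c_e(I_i)$ and all $U_{e,I}$ with $I\subset I_i$. Set
$$E_i=h^r\|N\|_{H^r(B_i)}+th^\sigma\|M\|_{H^\sigma(B_i)}+h\|f-g\|_{L^2(B_i\cap\omega_k)}+h^{p+2}\|g\|_{H^{p+1}(B_i\cap\omega_k)}$$
and $E^2=\sum_e\sum_iE_i^2$. The discs have bounded overlap, so it suffices to prove $|R(\mathbf v)|\lesssim E|\mathbf v|_h$.

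**Local multipliers.** We claim that there are $\vartheta>0$ and $\pi_i\in\mathbb P_{p-1}^4$ such that
$$\Big|R(z,0,0)-\int_I\pi_i\cdot D\,ds\Big|\lesssim(|I|/h)^\vartheta E_i\langle D\rangle_I \tag{6.1}$$
for every inner interval $I\subset I_i$ and all $D,z$ as in Lemma 3.3.

Choose $2<q<\infty$ such that $H^r$ and $H^\sigma$ embed into $L^q$, and set $\vartheta=1-2/q$. Let $N_i,M_i$ be the polynomials of (3.3) on $B_i$. By Hölder's inequality,
$$\|N-N_i\|_{L^2(U_{e,I})}+t\|M-M_i\|_{L^2(U_{e,I})}\lesssim(|I|/h)^\vartheta E_i.$$
By Lemma 3.3, $\|\gamma(z)\|+t\|\rho(z)\|\lesssim\langle D\rangle_I$ and $|(f,z)|\lesssim(|I|/h)E_i\langle D\rangle_I$. So, within the error allowed in (6.1), $R(z,0,0)$ equals
$$(N_i,\gamma(z))+t^2(M_i,\rho(z))=(f^*,z)+\int_I\lambda\cdot D\,ds.$$
Here we have used (2.3) for $N_i,M_i$, and
$$\lambda=\Big(g_e\cdot\tau_e,\ g_e\cdot\nu_e,\ \frac h{t_h}g_e\cdot n_e,\ \frac{t^2}{t_h}\psi_e\Big).$$
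Note that $h/t_h\le1$ and $t^2/t_h\le t$. By the second bound in (3.3), the derivatives of $f^*$ and $\lambda$ up to order $p+1$ are $O(h^{-p-1}E_i)$.

Lemma 3.3 now gives $|(f^*,z)|\lesssim h|I|E_i\langle D\rangle_I$. Let $\pi_i$ be a Taylor polynomial of $\lambda$ of degree $p-1$ on $I_i$. Then $|\lambda-\pi_i|\lesssim h^{-1}E_i$ on $I_i$. Since $\|D\|_{L^1}\lesssim|I|\langle D\rangle_I$, this proves (6.1).

**A global multiplier.** On $I=I_i\cap I_{i+1}$, take $D=\beta(\pi_i-\pi_{i+1})$ with a scaled bump $\beta\ge0$. Subtracting (6.1) for $i$ and $i+1$ gives
$$h\|\pi_i-\pi_{i+1}\|_{L^\infty(I)}\lesssim E_i+E_{i+1}.$$
Set $\mu_e=\sum_i\chi_i\pi_i$. On $I_i$ we have $\mu_e=\pi_i+\sum_{j=i\pm1}\chi_j(\pi_j-\pi_i)$, and $\pi_i^{(p)}=0$. Therefore
$$h^{2p+1}\sum_e\|\mu_e^{(p)}\|^2\lesssim E^2.$$
By standard spline approximation [23], there is $\mu_{e,h}\in S^4$ with $\|\mu_e-\mu_{e,h}\|+h^p\|\mu_{e,h}^{(p)}\|\lesssim h^p\|\mu_e^{(p)}\|$. We bound the contribution of $\mu_e-\mu_{e,h}$ by means of $P$, and that of $\mu_{e,h}$ by means of $Q$. This gives
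$$\Big|\sum_e\int_0^1\mu_e\cdot D_e\mathbf v\,ds\Big|\lesssim E|\mathbf v|_h\qquad\forall\mathbf v\in V_h. \tag{6.2}$$

**Cutting off at the vertices.** Let $\mathbf v\in V_h$, and let $\varepsilon\ll h$ be a power of $2$. Near each corner and each endpoint of an edge, let $\alpha$ be the value of the displacement there, and set
$$v^\varepsilon=\alpha+\eta(d_k/\varepsilon)(v-\alpha),\qquad\bar v^\varepsilon=\alpha+\eta_\varepsilon(\bar v-\alpha),\qquad\bar\phi^\varepsilon=\eta_\varepsilon\bar\phi.$$
Then $D_e\mathbf v^\varepsilon=\eta_\varepsilon D_e\mathbf v$. Since $v\in W^{2,\infty}$, the difference $v-v^\varepsilon$ is bounded in $H^2$ and has shrinking support, so it tends to zero weakly. The edge functions converge in $L^2$ and keep their endpoint values. Hence $R(\mathbf v^\varepsilon)\to R(\mathbf v)$.

Write $D=D_e\mathbf v$ and split $\eta_\varepsilon D=\sum_i\eta_\varepsilon\chi_iD$. Except for the first and the last index, $I_i$ is inner, $\eta_\varepsilon=1$ on $I_i$, and $\langle\chi_iD\rangle_{I_i}\lesssim\|D\|_{h,I_i}$.

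We split the first term further by (3.10), into pieces $\zeta\chi_0D$ of scales $l\lesssim h$. Each piece is supported in an inner interval $I\subset I_0$ with $|I|\lesssim l$. We have
$$\|D\|_{L^\infty(I_0)}+h\|D_3'\|_{L^\infty(I_0)}\lesssim\|D\|_{h,I_0},\qquad|D_3(s)|\le s\|D_3'\|_{L^\infty(I_0)},$$
where the second bound uses the vertex condition $D_3(0)=0$. The product rule then gives $\langle\zeta\chi_0D\rangle_I\lesssim\|D\|_{h,I_0}$, uniformly in $l$. The last term is treated in the same way.

Lift all these pieces by Lemma 3.3 and subtract the liftings from $v^\varepsilon$. The resulting triple has no jumps and is constant near each corner, so $R$ vanishes on it. Since $\sum_{l\lesssim h}(l/h)^\vartheta\lesssim1$, estimate (6.1) yields
$$\Big|R(\mathbf v^\varepsilon)-\sum_e\int_0^1\mu_e\cdot\eta_\varepsilon D_e\mathbf v\,ds\Big|\lesssim\sum_e\sum_iE_i\|D_e\mathbf v\|_{h,I_i}\lesssim E|\mathbf v|_h.$$
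Let $\varepsilon\to0$ and use (6.2). ∎

We can now prove the a priori error estimate.

**Theorem 6.3.** Let $u$ solve (2.2) and let $\mathbf u_h$ solve (3.5). Let $0<\sigma\le p-1$ and $\sigma\le r\le\sigma+1$. Then
$$\|u-u_h\|_E+t\|u-u_h\|_X+|\mathbf u_h|_h\lesssim(h^r+th^\sigma)\big(\|u\|_{1+r}+\|u_n\|_{2+\sigma}\big)+\operatorname{osc}_h(f).$$
The constant and $h_0$ are independent of the knot vectors, their position relative to the trimming curves, the angles between the patches, and the thickness.

*Proof.* We apply Lemma 6.1. The approximation term is bounded by Propositions 5.2 and 4.1, with $\mathcal M=0$. The consistency term is bounded by Lemma 6.2, with $N=\mathbb A\gamma(u)$, $M=\mathbb B\rho(u)$ and $G=0$. Here $\|N\|_r+\|M\|_\sigma\lesssim\|u\|_{r,\sigma}$, because $r\ge\sigma$. Finally, (3.6) applied to the triple $u-\mathbf u_h$ bounds $t\|u-u_h\|_X$. ∎

**Remark 6.4.** With $r=\sigma$, a solution that has $\sigma$ more derivatives than the energy requires is approximated with order $h^\sigma$, however small $\sigma$ is. For a smooth solution and load, the bound is $O(h^p+th^{p-1})$. This is the order of the standard estimate for a conforming method on a single untrimmed patch, so the coupling costs no power of $h$ or $t$.

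## 7. Convergence without regularity

Let $V_0$ be the space of all $v\in V$ that are smooth on each $\overline\omega_k$ and constant near each corner.

**Theorem 7.1.** $V_0$ is dense in $V$.

*Proof.* Let $v\in V$.

**A value at each vertex.** The function $v$ need not be bounded, but $v_n$ is continuous on each patch. We claim that for each vertex there is $\alpha\in\mathbb R^3$, equal to zero if the vertex is clamped, such that
$$n(x_0)\cdot\alpha=v_n(x_0)\quad\text{for all corners }x_0\text{ of the vertex}. \tag{7.1}$$

For each end of an edge $\ell$ at the vertex, consider the mean of $\bar v_\ell$ over the interval $\varepsilon<d(s)<2\varepsilon$ at that end. Suppose that two such ends meet at a corner $x_0$, and extend $v$ beyond that patch. By the scaled trace and Poincaré inequalities, the two means differ by at most $C\|\nabla v\|_{L^2(B(x_0,C\varepsilon))}$, which tends to zero. So all the means at the vertex agree up to $o(1)$.

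Let $\alpha_\varepsilon$ be one of them, taken on a clamped edge if there is one. On a side ending at $x_0$, we have $n(x_0)\cdot v=v_n+O(\varepsilon)|v|$ on the interval considered, and the mean of $|v|$ is $O(\varepsilon^{-1/2})$. Hence $n(x_0)\cdot\alpha_\varepsilon\to v_n(x_0)$ for every corner of the vertex. The linear map $\alpha\mapsto(n(x_0)\cdot\alpha)_{x_0}$ has closed range, which proves (7.1).

**Removing the vertices.** Near a corner, which we place at the origin, set $y=v-\alpha$ and extend its components. Recall Hardy's inequality in the plane,
$$\int_{|x|<1/2}\frac{|g|^2}{|x|^2\log^2|x|}\,dx\lesssim\|g\|_{H^1(\mathbb R^2)}^2. \tag{7.2}$$
By (7.1), $y_n(0)=0$. Thus $y_n(x)=x\cdot Y(x)$ with $Y(x)=\int_0^1\nabla y_n(\theta x)\,d\theta$. The function $Y$ is in $H^1$ near the origin, since scaling gives $\|\nabla Y\|\le\|\nabla^2y_n\|$ and $\|Y\|_{L^4}\le2\|\nabla y_n\|_{L^4}$.

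Let $\zeta_\varepsilon=\eta(\log d_k/\log\varepsilon)$. This function equals $1$ for $d_k\le\varepsilon^2$ and vanishes for $d_k\ge\varepsilon$. It satisfies $|\nabla^j\zeta_\varepsilon|\lesssim d_k^{-j}|\log d_k|^{-1}$ for $j=1,2$. Applying (7.2) to $y$, $\nabla y_n$ and $Y$, dominated convergence shows that $\|\zeta_\varepsilon y\|_X\to0$.

By the properties of $d_k$, the field $v-\zeta_\varepsilon y$ satisfies (2.1), and it is constant near each corner. The fields equal to $(1-\eta(d_k/\varepsilon))\alpha$ near one vertex and to zero elsewhere belong to $V_0$. After subtracting them, we may assume that $v$ vanishes near all corners.

**Smoothing the edges.** Now $\bar v_\ell$ and $\bar\phi_\ell$ lie in $H^{1/2}$ and have compact support in $(0,1)$. In addition, $n_e\cdot\bar v_\ell\in H^{3/2}$ for every $e\in\ell$. Let $J_\varepsilon$ be a standard mollifier.

By Friedrichs' lemma, the commutator of $J_\varepsilon$ with multiplication by a smooth function is bounded from $H^j$ to $H^{j+1}$, uniformly in $\varepsilon$. For $j=0,1$ this is seen by differentiating its kernel, and $j=\frac12$ follows by interpolation. The commutator tends to zero on smooth functions, hence strongly. Therefore
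$$n_e\cdot J_\varepsilon\bar v_\ell\to n_e\cdot\bar v_\ell\quad\text{in }H^{3/2},\ \text{simultaneously for all }e\in\ell.$$
On every side, lift the data $(J_\varepsilon\bar v_\ell-\bar v_\ell,\ J_\varepsilon\bar\phi_\ell-\bar\phi_\ell)$ by (3.9) and a fixed partition of unity. The liftings tend to zero in $X$. Adding them to $v$ gives elements of $V$ whose edge functions are smooth and compactly supported.

Such edge functions have smooth liftings, which form an element of $V_0$. After subtracting it, the tangential components lie in $H_0^1(\omega_k)$ and the normal component lies in $H_0^2(\omega_k)$. These are limits of functions in $C_c^\infty(\omega_k)$. ∎

**Theorem 7.2.** For every shell satisfying Assumption 2.1 and every fixed thickness,
$$\lim_{h\to0}\ \sup_{\|f\|\le1}\|u-u_h\|_X=0.$$

*Proof.* By (3.6) and (3.7), $\|u_h\|_X+|||\mathbf u_h|||\le C(t)\|f\|_{X'}$, and a similar bound holds for $u$. The unit ball of $L^2$ is precompact in $X'$, so it suffices to treat a fixed $f$.

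Let $u^*$ be the weak limit in $X$ of a subsequence of $u_h$. Since $\|D_e\mathbf u_h\|\le h^{1/2}|\mathbf u_h|_h\to0$, we have $u^*\in V$. For $y\in V_0$, Propositions 5.2 and 4.1 give $\mathbf w_h\in V_h$ with $\|y-w_h\|_E+|\mathbf w_h|_h\to0$. By (3.6), $w_h\to y$ in $X$. Testing (3.7) with $\mathbf w_h$ and passing to the limit gives $a(u^*,y)=(f,y)$. Hence $u^*=u$ by Theorem 7.1, and the whole sequence converges weakly. Finally,
$$\|u-u_h\|_E^2+|\mathbf u_h|_h^2=a(u,u)-2a(u,u_h)+(f,u_h)\to0,$$
and (3.6) concludes the proof. ∎

In particular, the solution operators converge in norm. Thus each vibration frequency of the shell is the limit of the discrete frequency with the same index.

## 8. Surfaces with gaps and spurious kinks

A smooth shell is usually represented by a model with small gaps and kinks. The solution on that model may be singular even when the true solution is smooth, so we compare directly with the true solution.

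Consider a second shell with the same $\omega_k$, $c_e$, edges and load, and with data $\tilde F_k,\tilde{\mathbb A},\tilde{\mathbb B}$. We assume that these obey the same bounds as the original data, in the sense of Section 2.2, and that on each patch
$$\|\tilde F_k-F_k\|_{C^3}+\|\tilde{\mathbb A}-\mathbb A\|_{L^\infty}+\|\tilde{\mathbb B}-\mathbb B\|_{L^\infty}\le\delta.$$
The patches are perturbed independently. A tilde marks the quantities of the second shell. Inexact trimming curves fit into this setting after a smooth change of variables close to the identity, since Lemma 3.1 is invariant under such a change.

**Theorem 8.1.** Let the solution $u$ of (2.2) belong to $H^{\max(4,p+1)}$ on each patch, and let $\tilde u_h$ be the discrete displacement computed on the second shell. Then
$$\|u-\tilde u_h\|_{\tilde E}\lesssim(h^p+th^{p-1})\|u\|_{p+1}+\operatorname{osc}_h(f)+\delta|\log h|^{1/2}\big(\|u\|_4+t^{-1}\|\gamma(u)\|_1\big).$$

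*Proof.* We apply Lemma 6.1 on the second shell. All discrete spaces and norms below refer to that shell.

**Approximation.** The displacement traces of $u$ still agree on every edge. The rotations differ from the common value $\bar\varphi_\ell=\phi_e(u)$ by
$$\chi_e=\tilde\phi_e(u)-\phi_e(u),\qquad\|\chi_e\|_{H^2(0,1)}\lesssim\delta\|u\|_4.$$
Let $\varepsilon\in(h/2,h]$ be a power of $2$. Set $z=\sum_e\sum_\zeta\tilde Z_2(0,\zeta\chi_e)\,\tilde n_e$, where $\zeta$ runs over the dyadic bumps of $\eta_\varepsilon$. Then $z\circ c_e=0$ and $\tilde\phi_e(z)=\eta_\varepsilon\chi_e$.

By (3.8), a term of scale $l$ has $H^2$-norm $O(\delta\|u\|_4)$ and $H^3$-norm $O(l^{-1}\delta\|u\|_4)$. There are $O(|\log h|)$ terms, and their supports have bounded overlap. Hence
$$\|z\|_2\lesssim\delta|\log h|^{1/2}\|u\|_4,\qquad\|z\|_3\lesssim\delta h^{-1}\|u\|_4.$$

We apply Proposition 5.2 to $(u-z,\bar u,\bar\varphi)$. The remaining mismatch $(1-\eta_\varepsilon)\chi_e$ is supported in four mesh intervals per side, so $\mathcal M\lesssim\delta\|u\|_4$. Proposition 4.1, with $(r,\sigma)=(p,p-1)$ and $(2,1)$, gives
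$$\tilde{\mathcal A}_h(u)\lesssim(h^p+th^{p-1})\|u\|_{p+1},\qquad\tilde{\mathcal A}_h(z)\lesssim h\|z\|_3\lesssim\delta\|u\|_4.$$
Together with $\|z\|_{\tilde E}\lesssim\|z\|_2$, this bounds the first term in Lemma 6.1.

**Consistency.** Let $N=\mathbb A\gamma(u)$ and $M=\mathbb B\rho(u)$ be the true stresses, and set $\Theta=\|N\|_1+t^2\|M\|_2$. Apply (2.3) to $N,M$ on each of the two shells, and sum the boundary terms over the sides of each edge. This gives volume loads $f^*,\tilde f^*$ and skeleton loads $G,\tilde G$. By the structure of the coefficients in (2.3),
$$\|\tilde f^*-f^*\|\lesssim\delta\Theta,\qquad|(\tilde G-G)(\mathbf v)|\lesssim\delta\Theta\sum_\ell\big(\|\bar v_\ell\|_{L^\infty}+\|\bar\phi_\ell\|\big).$$

Test (2.2) in turn with interior fields, with liftings of compactly supported edge functions, and with the vertex fields from the proof of Theorem 7.1. This shows that $f^*=f$, that the densities of $G$ vanish on unclamped edges, and that its point forces sum to zero at unclamped vertices. Therefore $G=0$ on $X_h$.

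On the second shell, Lemma 6.2 applies to $N,M,\tilde f^*,\tilde G$, with $r=p$ and $\sigma=p-1$. For $\mathbf v\in V_h$ it gives
$$|\tilde R(\mathbf v)|\lesssim\big((h^p+th^{p-1})\|u\|_{p+1}+\operatorname{osc}_h(f)+h\delta\Theta\big)|\mathbf v|_h.$$
Moreover, $\|\tilde{\mathbb A}\tilde\gamma(u)-N\|+\|\tilde{\mathbb B}\tilde\rho(u)-M\|\lesssim\delta\|u\|_2$. Consequently,
$$|\tilde a(u,v)-(f,v)|\lesssim|\tilde R(\mathbf v)|+\delta\|u\|_2\|v\|_{\tilde E}+\delta\Theta\Big(\|v\|+\sum_\ell\big(\|\bar v_\ell\|_{L^\infty}+\|\bar\phi_\ell\|\big)\Big).$$

It remains to bound the last bracket. We use the inverse inequality for $S$ on each mesh interval, and the embedding $\|g\|_{L^q}\lesssim q^{1/2}\|g\|_{H^{1/2}}$. For $e\in\ell$ and $q=|\log h|$, they give
$$\|\bar v_\ell\|_{L^\infty}\lesssim h^{-1/2}\|\bar v_\ell-v\circ c_e\|+h^{-1/q}\|v\circ c_e\|_{L^q}\lesssim|\mathbf v|_h+|\log h|^{1/2}\|v\|_1.$$
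By (3.6), the bracket is $O(t^{-1}|\log h|^{1/2}|||\mathbf v|||)$. Since $t^{-1}\Theta\lesssim t^{-1}\|\gamma(u)\|_1+\|u\|_4$, the claim follows. ∎

## 9. Conclusions

We have shown that Kirchhoff–Love shells can be discretized with optimal order directly on trimmed, non-matching multi-patch surfaces, whatever the angles between the patches. The method converges for every square integrable load, and it is stable under geometry errors that open gaps and kinks. For the linear shell model, this provides the extension to weakly smooth surfaces asked for in Ref. [2], by means of a stabilized multiplier.

Several questions remain. The analysis assumes exact integration and excludes cusps, and its constants may depend on the degree. It does not address the conditioning caused by small cut elements, or the membrane locking already present on a single patch. We have not determined the regularity of folded shells near their vertices, and we report no numerical experiments.
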